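# A converse to the Deficiency One Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Feinberg's Deficiency One Theorem, a strongly connected mass-action system of deficiency one has a unique equilibrium in each positive class, and its Jacobian determinant has a prescribed sign. We prove that these are the only robust restrictions on the dynamics such a system can carry on an attracting invariant manifold. Every vector field consistent with them can be approximated there, even by a single chain of reversible reactions of the form A + B ⇌ C + D. We also prove that deficiency-one networks of rank two with four complexes can have arbitrarily many limit cycles, and that chaos occurs in a reversible deficiency-one network with three species and five complexes, the smallest possible numbers.

## 1. Introduction

A reaction network is a finite directed graph whose vertices, the *complexes*, are points of $\mathbb Z_{\ge0}^N$. With positive rate constants it defines the mass-action system
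$$\dot x=\sum_{y\to y'}\kappa_{y\to y'}\,x^y\,(y'-y),\qquad x\in\mathbb R^N_{>0}.$$
Its *rank* is the dimension of the span $\mathcal S$ of the vectors $y'-y$. Solutions stay in the *positive classes* $(x+\mathcal S)\cap\mathbb R^N_{>0}$. The *deficiency* of a connected network is the number of complexes, minus one, minus the rank.

**Deficiency One Theorem** (Feinberg [6]; for the sign, see [4, Section 2]). *If the network is strongly connected and has deficiency one, then each positive class contains exactly one equilibrium. The Jacobian $J$ there, restricted to $\mathcal S$, satisfies $\det(-J)>0$.*

### Previous results

In deficiency zero there are no nonconstant positive periodic orbits, and positive equilibria are asymptotically stable [7]. Their global stability follows from the permanence theorem in the recent preprint [10].

The Deficiency One Theorem, by contrast, is purely static, and Boros and Hofbauer [3] set out to determine what dynamics it permits. Feinberg had given an example with an unstable equilibrium [6]. Boros and Hofbauer found centers and three limit cycles with two species, and numerical evidence for four cycles [3]. They later treated mass-conserving [4] and bimolecular [5] examples. I know of no earlier proof that chaos, or an unbounded number of limit cycles, occurs in deficiency one.

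More is known when the deficiency is unrestricted. Polynomial systems can be converted into reaction networks [11], and reversible planar networks with many complexes can have many limit cycles [12]. Small chaotic networks have been found numerically [13]. Susits and Tóth [15] gave rigorously chaotic networks, and left open the problem of finding ones that are weakly reversible or have low deficiency.

### New results

A *bimolecular chain* is a network
$$y_0\rightleftharpoons y_1\rightleftharpoons\cdots\rightleftharpoons y_k$$
of distinct complexes, each consisting of exactly two molecules. It conserves the total concentration.

**Definition.** Let $f$ be a smooth vector field on an open set $U\subset\mathbb R^n$. A *tolerance* consists of a compact set $K\subset U$, an integer $r\ge2$, and numbers $\eta,\Lambda>0$. A vector field $G$ on an open subset of an affine space *simulates* $f$ to this tolerance if there are an affine map $\pi$ to $\mathbb R^n$ and $C^r$ maps $\iota,g$ defined near $K$ such that:

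1. $\pi\circ\iota=\mathrm{id}$ and $G\circ\iota=D\iota\,g$;
2. $\|g-f\|_{C^r(K)}<\eta$;
3. the normal bundle of the image of $\iota$ has a $C^1$ Euclidean norm in which the linearized flow satisfies $\frac{d}{dt}|e|\le-\Lambda|e|$ over $\iota(K)$.

The normal bundle is the ambient tangent bundle modulo that of the image. Thus $G$ has a locally invariant, exponentially attracting manifold on which $n$ affine coordinates obey $\dot x=g(x)$.

We call $f$ *realizable* by a family of networks if, for every tolerance, it is simulated by a mass-action system on one of these networks, restricted to a positive class.

**Theorem A.** *Let $f$ be a smooth vector field on an open subset of $\mathbb R^n$ whose zeros, if any, are nondegenerate. The following are equivalent.*

- *(a) $f$ is realizable by strongly connected networks of deficiency one.*
- *(b) $f$ has at most one zero, and $\det(-Df)>0$ at that zero.*
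- *(c) $f$ is realizable by bimolecular chains of deficiency one.*

**Corollary.** *Let $X$ be a smooth nowhere vanishing vector field on a closed manifold $M$, and let $r\ge2$. There are bimolecular chains of deficiency one having, in a positive class, an asymptotically stable invariant copy of $M$ on which the vector field is arbitrarily $C^r$-close to $X$.*

Hence Anosov flows and suspensions of all hyperbolic attractors occur in deficiency one, and any finite number of them can coexist. Any vector field $f$ becomes realizable when a clock $\dot\theta=1$ is appended. The Lorenz attractor itself is excluded, because its equilibrium has exactly one unstable eigenvalue.

The other two theorems concern the smallest networks.

**Theorem B.** *For every $L\ge1$ there is a mass-action system of deficiency one and rank two, with four complexes and $2L+2$ species, that has at least $L$ hyperbolic limit cycles in one positive class. The network can be a chain of three irreversible reactions, an irreversible quadrangle, or a reversible chain.*

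**Theorem C.** *There is a reversible, connected mass-action system of deficiency one, with three species and five complexes, that has a compact invariant set in $\mathbb R^3_{>0}$ with positive topological entropy and infinitely many periodic orbits.*

Both numbers in Theorem C are minimal among all mass-action systems. Planar flows have zero entropy, and a network of rank at least three with at most four complexes has deficiency zero.

The invariant manifolds in Theorem A are not claimed to attract globally. The networks in Theorems B and C have large stoichiometric coefficients. The maximal number of limit cycles with exactly two species is not determined here.

### Method

We show that chains realize a large class of *injective* vector fields (Sections 3 and 4). We then show that a field satisfying (b) extends to one in this class once the entries of $xx^T$ are added as coordinates (Section 5).

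The statement is in the spirit of Smale's theorem on competitive systems [14]. Fast reversible reactions and abundant extra species are tools from inheritance theory [1, 2]. Section 5 uses the standard free map of Nash's embedding theory, together with a correction modelled on high-gain observers. Section 7 uses a singular version of Shilnikov's saddle-focus mechanism.

## 2. Closure properties

From now on, "realizable" means realizable by bimolecular chains of deficiency one. A matrix is *positive stable* if all its eigenvalues have positive real part. Positive definite matrices are symmetric.

Maps *converge* if they converge with all derivatives on each compact subset of the limiting domain. If diffeomorphisms onto open sets converge to a diffeomorphism, then their inverses converge on its image.

**Lemma 1.**

*(i) Realizability is preserved by restriction to open sets, invertible affine changes of coordinates, and multiplication by positive constants.*

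*(ii) A limit of realizable fields is realizable.*

*(iii) Let $a,b$ be smooth for $(x,z)$ in an open set $W$ and $\varepsilon$ near $0$. Suppose that for every small $\varepsilon>0$ the system*
$$\dot x=a(x,z,\varepsilon),\qquad \varepsilon\dot z=b(x,z,\varepsilon)\tag{1}$$
*is realizable, possibly after a smooth change of coordinates $(x,z)\mapsto(x,y_\varepsilon(x,z))$. Suppose that $b(\cdot,\cdot,0)$ vanishes on a smooth graph $z=\phi(x)$, $x\in U$, contained in $W$, and that $-\partial_zb(\cdot,\cdot,0)$ is positive stable there. Then $\dot x=a(x,\phi(x),0)$ is realizable on $U$.*

*Proof.* Parts (i) and (ii) follow directly from the definition.

For (iii), fix a tolerance $(K,r,\eta,\Lambda)$. We use Fenichel's theorem [8, 9] in the following form. There is a compact neighbourhood $K'\subset W$ of the graph over $K$ such that every field sufficiently $C^{r+1}(K')$-close to $(0,b(\cdot,\cdot,0))$ is tangent to a $C^r$ graph over a neighbourhood of $K$. This graph tends to $\phi$ in $C^r(K)$ as the perturbation tends to zero.

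For each small $\varepsilon$, choose a chain that simulates (1) over $K'$ with normal rate $\Lambda+1$. Require its induced field $Z_\varepsilon$, written in the coordinates $(x,z)$, to be within $\varepsilon$ of (1) in $C^{r+1}(K')$. Fenichel's theorem applies to $\varepsilon Z_\varepsilon$ and gives invariant graphs $\phi_\varepsilon\to\phi$. The fields induced on them tend to $a(x,\phi(x),0)$ in $C^r(K)$.

The normal variational equation of such a graph is
$$\dot e_2=\varepsilon^{-1}(B(x)+o(1))e_2,\qquad B(x)=\partial_zb(x,\phi(x),0).$$
Let $P(x)$ be the smooth positive definite solution of $PB+B^TP=-I$. Since $\dot x$ stays bounded, the norm $(e_2^TPe_2)^{1/2}$ contracts at rate $\Lambda+1$ for small $\varepsilon$.

Now compose the two embeddings. The coordinate $x$ is still an affine function of the concentrations. The normal variational equation of the composite is triangular:
$$\dot e_1=A_1e_1,\qquad \dot e_2=A_2e_2+Ee_1.$$
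Both diagonal parts contract at rate $\Lambda+1$, and $E$ is bounded over $K$. For large $C$, the norm $(C|e_1|^2+|e_2|^2)^{1/2}$ therefore contracts at rate $\Lambda$. ∎

**Lemma 2.** *If $D$ and $S=A-BD^{-1}C$ are positive stable, then*
$$M_\lambda=\begin{pmatrix}A&B\\ \lambda C&\lambda D\end{pmatrix}$$
*is positive stable for all large $\lambda$. This holds uniformly on compact families.*

*Proof.* The limit of $M_\lambda/\lambda$ shows that one group of eigenvalues is $\lambda(\operatorname{spec}D+o(1))$. The matrix $M_\lambda^{-1}$ tends to a block triangular matrix with diagonal blocks $S^{-1}$ and $0$. So the remaining eigenvalues tend to those of $S$. ∎

## 3. From chains to circuits

Call a function on $\mathbb R^m$ a *potential* if it has the form
$$h(p)=\tfrac12p^TSp+\sum_jc_je^{a_j\cdot p},$$
where $S$ is positive definite, the sum is finite, $c_j>0$ and $a_j\in\mathbb R^m$. Then $\nabla h$ is a diffeomorphism of $\mathbb R^m$. For a square matrix $R$, consider the following vector field in the variable $q$:
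$$\dot q=-Rp,\qquad q=\nabla h(p).\tag{2}$$
One can think of it as an electrical circuit with charges $q$ and voltages $p$.

Call $R$ *good* if (2) is realizable for every potential $h$. Limits of good matrices are good. If $R$ is good and $T$ is invertible, then $T^TRT$ is good: substitute $p=Tp'$ and $q'=T^Tq$.

Let $e_1,\dots,e_m$ be the standard basis, put $e_0=0$, and define the matrix $\Delta$ by $\Delta e_i=e_i-e_{i-1}$. Write $\mathbf 1=(1,\dots,1)^T$. Exponentials and logarithms of vectors are taken componentwise.

**Lemma 3.** *For integers $k_1,\dots,k_m\ge2$, the matrix $R=\Delta\operatorname{diag}(k_i)$ is good.*

*Proof.* Let $h_0(\xi)=\sum_jc_je^{a_j\cdot\xi}$, where $c_j>0$ and the $a_j\in\mathbb Z^m$ span $\mathbb R^m$. Its gradient is a diffeomorphism onto an open set. We first realize
$$\dot q=-R(e^\xi-\mathbf 1),\qquad q=\nabla h_0(\xi).\tag{3}$$

*Step 1: the network.* Each species receives a *weight* in $\mathbb Z^m$, and weights extend additively to complexes. Start with species $E_1,\dots,E_m$ of weights $e_1,\dots,e_m$, and with the complexes $0,E_1,\dots,E_m$. Allow the following move.

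> Choose an existing species $X$, of weight $a$, and an index $i\in\{0,\dots,m\}$. Create a new species $X'$ of weight $e_i-a$ and the new complex $X+X'$.

The new complex has weight $e_i$. Two successive moves lead from weight $a$ to weight $a+e_j-e_i$, so every integer weight can be reached. Use finitely many moves to create a separate species of weight $a_j$ for each $j$, and a species $B$ of weight $\beta=R\mathbf 1$.

Let $N$ be the total number of species. Each move added one species and one complex containing it, so the nonzero complexes form a basis of $\mathbb R^N$. Now add the complex $B$. It is new, because the coordinates of $\beta$ sum to $k_1\ge2$.

List the complexes of weight $e_m$ first, then those of weight $e_{m-1}$, and so on down to weight $e_0$. Put $B$ last. Join consecutive complexes by reversible reactions. This chain has $N+2$ complexes and rank $N$, so its deficiency is one.

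Each complex has at most two molecules. To make this exactly two, pad the complexes with one further species, which does not change the rank. Divide the rate constant of each reaction with original source $y$ by $\Theta^{2-|y|}$, where $|y|$ is the number of molecules. On the class of total concentration $\Theta$, the padded system converges to the original one as $\Theta\to\infty$. So every mass-action system on the unpadded chain is realizable.

*Step 2: fast reactions.* Write $a_s$ for the weight of species $s$, choose numbers $c_s>0$, and put $u_s=x_s/c_s$. For consecutive complexes $y,y'$, assign the following mass-action rates.

| Type of pair | Forward rate | Backward rate |
|---|---|---|
| equal weights ("fast") | $\varepsilon^{-1}u^y$ | $\varepsilon^{-1}u^{y'}$ |
| weights $e_i,\ e_{i-1}$ | $k_iu^y$ | $\varepsilon u^{y'}$ |
| weights $0,\ \beta$ | $u^y$ | $\varepsilon u^{y'}$ |

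Let $q=\sum_sa_sx_s$. The $N-m$ fast reaction vectors are independent, because the complexes other than $B$ are affinely independent. They lie in the kernel of $x\mapsto q$, so they form a basis of it. With $q$ as slow variable and any complementary linear coordinates, the system has the form (1).

The fast reactions are in equilibrium on the manifold $x_s=c_se^{a_s\cdot\xi}$, $\xi\in\mathbb R^m$. There $q=\nabla h_c(\xi)$, where $h_c=\sum_sc_se^{a_s\cdot\xi}$, so this manifold is a graph over $q$. Along it, the Jacobian of the fast part is $\varepsilon^{-1}$ times
$$-\sum_{\text{fast pairs}}u^y\,(y'-y)(y'-y)^T\operatorname{diag}(1/x_s).$$
On the kernel of $q$, this operator is self-adjoint and negative definite for the inner product $\operatorname{diag}(1/x_s)$. Thus Lemma 1(iii) applies.

On this manifold, a complex of weight $e_i$ has $u^y=e^{\xi_i}$, and a complex of weight $0$ has $u^y=1$. The reduced equation is therefore
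$$\dot q=\sum_ik_ie^{\xi_i}(e_{i-1}-e_i)+\beta=-R(e^\xi-\mathbf 1).$$
Give the species chosen for $a_j$ the coefficient $c_j$, and let all other $c_s$ tend to zero. This realizes (3).

*Step 3: small amplitudes.* Let $h$ be a positive exponential sum with rational exponents spanning $\mathbb R^m$. Apply (3) to $h_0(\xi)=h(n\xi)$, where $n$ is a common denominator. With $p=n\xi$ we obtain
$$\tfrac{d}{dt}\nabla h(p)=-n^{-1}R(e^{p/n}-\mathbf 1).$$
Multiply the field by $n^2$ and let $n\to\infty$. This realizes (2) for $h$.

Up to additive constants, every potential is a limit of such sums. Indeed, real exponents can be approximated by rational ones, and $\delta^{-2}(\cosh(\delta\, a\cdot p)-1)\to\frac12(a\cdot p)^2$ as $\delta\to0$. ∎

**Lemma 4.** *If $RS^{-1}$ is positive stable for some positive definite $S$, then $R$ is good.*

*Proof.* Congruence by $\operatorname{diag}(k_i^{-1/2})$ turns the matrix of Lemma 3 into the bidiagonal matrix with diagonal entries $1$ and superdiagonal entries $-\sqrt{k_i/k_{i-1}}$. Taking limits, the superdiagonal can be any nonpositive vector.

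In particular, direct sums of blocks $\left(\begin{smallmatrix}1&-\sigma\\0&1\end{smallmatrix}\right)$ with $\sigma\ge0$ are good. By a permutation and the singular value decomposition, $\left(\begin{smallmatrix}I&N\\0&I\end{smallmatrix}\right)$ is good for every square matrix $N$.

Replacing $R$ by $S^{-1/2}RS^{-1/2}$, we may assume that $R$ is positive stable. The matrix $T=\left(\begin{smallmatrix}I&I-R\\I&I\end{smallmatrix}\right)$ has determinant $\det R\ne0$, and
$$T^T\begin{pmatrix}I&R-2I\\0&I\end{pmatrix}T=\begin{pmatrix}R&0\\E&R^T\end{pmatrix},\qquad E=I-(I-R)^T(I-R).$$
So the matrix on the right is good. Using the potential $h(p)+\frac\varepsilon2|z|^2$, we realize
$$\dot q=-Rp,\qquad \varepsilon\dot z=-Ep-R^Tz,\qquad q=\nabla h(p).$$
Since $R^T$ is positive stable, Lemma 1(iii) gives (2). ∎

## 4. Liénard systems and injective fields

**Lemma 5.** *Let $F$ be a smooth map from an open subset of $\mathbb R^d$ to $\mathbb R^d$, and let $\det A>0$. Then the vector Liénard system*
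$$\dot v=w-F(v),\qquad\dot w=-Av\tag{4}$$
*is realizable.*

*Proof.* Polynomials are dense among smooth maps, and they are limits of exponential sums. By Lemma 1(ii), we may assume that $F(v)=\sum_jb_je^{a_j\cdot v}$ with $a_j,b_j\in\mathbb R^d$, and that $A$ has simple eigenvalues. Put
$$R=\begin{pmatrix}0&-I\\A&0\end{pmatrix},\qquad D_\varepsilon=\begin{pmatrix}I&0\\0&\varepsilon I\end{pmatrix},\qquad R_\varepsilon=D_\varepsilon RD_\varepsilon^{-1},$$
$$h_\varepsilon(p_1,p_2)=\tfrac12|p_1|^2+\tfrac12|p_2|^2+\varepsilon\sum_je^{a_j\cdot p_1+b_j\cdot p_2}.$$
As $\varepsilon\to0$, the map $\Psi_\varepsilon=D_\varepsilon^{-1}\circ\nabla h_\varepsilon\circ D_\varepsilon$ converges to $(v,z)\mapsto(v,z+F(v))$. In the coordinates $D_\varepsilon^{-1}q$, the circuit (2) for $(R_\varepsilon,h_\varepsilon)$ is the field $-R\,\Psi_\varepsilon^{-1}$, which converges to (4). It remains to show that $R_\varepsilon$ is good for small $\varepsilon$.

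First, $A=A_1A_2$ with both factors positive stable. To see this, note that $A$ has an even number of negative eigenvalues. Hence it is similar to a direct sum of positive scalars and $2\times2$ blocks with distinct eigenvalues and positive determinant. A block with trace $t$ and determinant $s>0$ is similar to
$$\begin{pmatrix}1&0\\t-1-s&1\end{pmatrix}\begin{pmatrix}1&1\\0&s\end{pmatrix}.$$

Next put $B=\lambda A_2$. The matrix $\left(\begin{smallmatrix}B&-I\\A&0\end{smallmatrix}\right)$ is similar to $\lambda^{-1}\left(\begin{smallmatrix}0&A\\-\lambda^2I&\lambda^2A_2\end{smallmatrix}\right)$. By Lemma 2, we can fix $\lambda$ so that it is positive stable.

Finally, $S_\varepsilon=\left(\begin{smallmatrix}I&\varepsilon B^T\\ \varepsilon B&I\end{smallmatrix}\right)$ is positive definite for small $\varepsilon$, and
$$D_\varepsilon^{-1}R_\varepsilon S_\varepsilon^{-1}D_\varepsilon=R\begin{pmatrix}I&\varepsilon^2B^T\\B&I\end{pmatrix}^{-1}\longrightarrow\begin{pmatrix}B&-I\\A&0\end{pmatrix}.$$
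So $R_\varepsilon S_\varepsilon^{-1}$ is positive stable for small $\varepsilon$, and Lemma 4 applies. ∎

**Lemma 6.** *Let $V$ be a smooth injective map from an open subset of $\mathbb R^d$ to $\mathbb R^d$, with $DV$ everywhere positive stable. If $\det A>0$, then $\dot w=-AV(w)$ is realizable.*

*Proof.* The system
$$\dot w=-Av,\qquad \varepsilon\dot v=w-V^{-1}(v)$$
has the form (4) in the coordinates $(v,w/\varepsilon)$. Apply Lemma 1(iii) to the graph $v=V(w)$, noting that $(DV)^{-1}$ is positive stable. ∎

## 5. Proof of Theorem A

The implication (c) ⇒ (a) is trivial.

**(a) ⇒ (b).** Nondegenerate zeros of $f$ persist, with the same sign of the determinant, in every sufficiently accurate approximation $g$. Distinct zeros of $g$ give distinct equilibria in one positive class.

At such an equilibrium, $J$ is block triangular. One diagonal block is $Dg$, and the eigenvalues of the other have negative real part. So $\det(-J)$ and $\det(-Dg)$ have the same sign. The Deficiency One Theorem now gives (b).

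**(b) ⇒ (c).** It suffices to realize $f$ on each open set $U'$ with compact closure in $U$. If $f$ has a zero $x_*$, put $A_0=-Df(x_*)$. Otherwise put $A_0=I$. Let $f_0=-A_0^{-1}f$, so that $Df_0(x_*)=I$ if $x_*$ exists.

Let $Y=\mathbb R^n\times\mathrm{Sym}_n$, where $\mathrm{Sym}_n$ is the space of symmetric matrices, and let $Q(x)=(x,xx^T)\in Y$. For $\mu>0$, define linear maps $H(x):Y\to\mathbb R^n$ and $C(x):\mathbb R^n\to Y$ by
$$H(x)(u,S)=\mu\,(S-ux^T-xu^T)f(x),$$
$$C(x)\xi=D^2Q(\xi,f(x))=\bigl(0,\ \xi f(x)^T+f(x)\xi^T\bigr).$$
Then
$$H\,DQ=0,\qquad HC=\mu\,(|f|^2I+ff^T).\tag{5}$$
Fix $\mu$ so large that $Df_0+HC$ has positive definite symmetric part on $\overline{U'}$. This is possible because $Df_0$ is close to $I$ near $x_*$, while $|f|$ is bounded below on the rest of $\overline{U'}$.

Define $\Gamma=(\Gamma_1,\Gamma_2):U\times Y\to\mathbb R^n\times Y$ by
$$\Gamma_1(x,z)=f_0(x)+H(x)z,\qquad \Gamma_2(x,z)=DQ(x)A_0\Gamma_1(x,z)+z,$$
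and put
$$V_\lambda(x,y)=\Gamma\bigl(x,\lambda(y-Q(x))\bigr).$$
We check that $V_\lambda$ satisfies the hypotheses of Lemma 6.

*Positive stability.* The matrix $DV_\lambda$ is similar to $\operatorname{diag}(I,\lambda I)\,M(x,z)$, where
$$M=\begin{pmatrix}I&0\\-DQ&I\end{pmatrix}D\Gamma$$
does not depend on $\lambda$. With $E=DQ\,(A_0-I)$, differentiation gives
$$M(x,0)=\begin{pmatrix}Df_0&H\\E\,Df_0-C&I+EH\end{pmatrix}.$$
By (5), $HE=0$. Hence $I+EH$ is unipotent and $H(I+EH)^{-1}=H$. The Schur complement of this block is
$$Df_0-H(E\,Df_0-C)=Df_0+HC,$$
which is positive stable. The hypotheses of Lemma 2 are open, so they hold on $\overline{U'}\times\{|z|\le\rho\}$ for some $\rho>0$. On this set $\Gamma$ is a local diffeomorphism, and $DV_\lambda$ is positive stable at the corresponding points for all large $\lambda$.

*Injectivity.* We have $\Gamma(x,0)=(f_0(x),-DQ(x)f(x))$. If $\Gamma(x,0)=\Gamma(x',0)$, then $f(x)=f(x')=:u$ and
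$$u(x-x')^T+(x-x')u^T=0.$$
Hence $x=x'$ or $u=0$. In the second case $x=x'$ as well, because $f$ has at most one zero.

A local diffeomorphism that is injective on a compact set is injective on a neighbourhood of it. After decreasing $\rho$, the map $\Gamma$ is therefore injective on $W=U'\times\{|z|<\rho\}$. So $V_\lambda$ is injective on the corresponding set of points $(x,y)$.

*Conclusion.* By Lemma 6, the field $-\operatorname{diag}(A_0,I)V_\lambda$ is realizable for all large $\lambda$. In the coordinates $x$ and $z=\lambda(y-Q(x))$, it is the system
$$\dot x=f(x)-A_0H(x)z,\qquad \lambda^{-1}\dot z=-z$$
on the fixed set $W$. Lemma 1(iii), with $\varepsilon=1/\lambda$, shows that $f$ is realizable on $U'$. ∎

**Proof of the Corollary.** Embed $M$ in some $\mathbb R^n$ and identify a tubular neighbourhood with a normal disc bundle. Let $f$ be the horizontal lift of $X$ minus a large multiple of the radial field in the fibres. Then $f$ has no zeros, and $M$ is an attracting, $(r+1)$-normally hyperbolic manifold.

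By [9], every $C^{r+1}$-close field $g$ has a $C^{r+1}$-close attracting invariant manifold. Theorem A supplies a chain inducing such a $g$. The resulting copy of $M$ is asymptotically stable in the whole positive class. Indeed, the distance $d(t)$ to the image of $\iota$ decays exponentially, while $\dot x=g(x)+O(d(t))$. ∎

## 6. Proof of Theorem B

Put $d=2L+1$. There is an odd polynomial $F$ of degree $d$ such that
$$\dot u=w-F(u),\qquad\dot w=-u\tag{6}$$
has $L$ hyperbolic limit cycles. This is classical. For $F=\varepsilon F_0$, the averaged radial equation is
$$\dot\rho=-\frac{\varepsilon}{2\pi}\int_0^{2\pi}F_0(\rho\cos\theta)\cos\theta\,d\theta.$$
The integral can be any odd polynomial of degree $d$, so it can have $L$ simple positive roots.

Write $P(u)=F(u)-2u=\sum_{l=1}^dP_lu^l$. Fix distinct positive numbers $c_1,\dots,c_d$ with sum $1$. For integers $k\ge2$, $m\ge1$ and $n_1,\dots,n_d$, put
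$$\alpha=(1,n_1,\dots,n_d),\quad\beta=(0,m,\dots,m),\quad\bar x=\Bigl(1,\frac{km^2}{c_1},\dots,\frac{km^2}{c_d}\Bigr).$$
Choose $y\in\mathbb Z^{d+1}$ so large that all complexes of the chain
$$y+\alpha+\beta\ \to\ y+\alpha\ \to\ y\ \to\ y+\alpha+k\beta$$
are nonnegative. This chain has rank two and deficiency one. Give its reactions the rates $k(x/\bar x)^{y+\alpha+\beta}$, $(x/\bar x)^{y+\alpha}$ and $(x/\bar x)^y$.

Parametrize the class of $\bar x$ by $x=\bar x+s\alpha+kv\beta$. After division by the positive function $(x/\bar x)^y$, the system is
$$\dot s=1-e^{\xi},\qquad\dot v=1-e^{\xi+\chi},$$
where $\xi=\alpha\cdot\log(x/\bar x)$ and $\chi=\beta\cdot\log(x/\bar x)$. Let $k\to\infty$ and substitute $s=\sigma/m$, $v=u/m$. Then
$$\xi=\log\Bigl(1+\frac\sigma m\Bigr)+\sum_jn_j\log\Bigl(1+\frac{c_ju}{m^2}\Bigr),\qquad \chi=m\sum_j\log\Bigl(1+\frac{c_ju}{m^2}\Bigr).$$

Solve the Vandermonde system
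$$\sum_j\nu_jc_j^{\,l}=(-1)^{l-1}\,l\,P_l\,m^{2l-1},\qquad l=1,\dots,d,$$
and take $n_j=\lfloor\nu_j\rfloor$. Since $\nu_j=O(m^{2d-1})$, the Taylor terms of degree above $d$ in $u$ contribute $O(m^{-2})$ to $m\xi$. Rounding contributes $O(m^{-1})$. Hence $m\xi\to\sigma+P(u)$ and $m\chi\to u$ as $m\to\infty$. The system converges to
$$\dot\sigma=-\sigma-P(u),\qquad\dot u=-\sigma-P(u)-u.$$
With $w=u-\sigma$, this is (6).

The hyperbolic cycles persist when first $m$ and then $k$ is chosen large. They also persist when we add, with small rate constants, either the reverse reactions or a reaction from the last complex to the first. ∎

## 7. Proof of Theorem C

Put $b=2/(4+3\pi)$. For $\delta>0$, consider the third-order equation
$$\dddot\zeta+\dot\zeta+1=e^{-z/\delta},\qquad z=\ddot\zeta-b\dot\zeta+b\zeta.\tag{7}$$
We show that it is a limit of the required networks, and that it has a robust topological horseshoe.

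**Lemma 7.** *For each $\delta>0$, equation (7) is a limit of reversible, connected mass-action systems of deficiency one with three species and five complexes, up to affine changes of coordinates and multiplication by positive functions.*

*Proof.* Use the linear coordinates $p=-(z,\ \ddot\zeta+\dot\zeta,\ \ddot\zeta)$, and let $\Delta$ be as in Section 3 with $m=3$. Direct substitution turns (7) into
$$\Delta^T\dot p=-T\begin{pmatrix}e^{p_1/\delta}-1\\p_2\\p_3\end{pmatrix},\qquad T=\begin{pmatrix}1&1-b&2b-1\\0&b&-2b-1\\0&0&1\end{pmatrix}.$$

Let $K=\operatorname{diag}(\varepsilon^2,\varepsilon,1)$, and let $H$ be the symmetric matrix with $H_{ij}=T_{ij}/K_{jj}$ for $i\le j$. As $\varepsilon\to0$, we have $HK\to T$ and $K^{1/2}HK^{1/2}\to\operatorname{diag}(1,b,1)$. So $H$ is positive definite for small $\varepsilon$.

On the right-hand side, replace $T$ by $HK$, and replace $p_i$ by $(e^{\varepsilon p_i}-1)/\varepsilon$ for $i=2,3$. The resulting systems converge to (7). Put $D=\operatorname{diag}(1/\delta,\varepsilon,\varepsilon)$ and $\xi=Dp$. They become
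$$\dot\xi=-GR(e^\xi-\mathbf 1),\tag{8}$$
where
$$G=D\Delta^{-T}H\Delta^{-1}D,\qquad R=D^{-1}\Delta K\operatorname{diag}(1,\varepsilon^{-1},\varepsilon^{-1}).$$
Here $G$ is positive definite. The matrix $R$ is invertible, its off-diagonal entries are nonpositive, and its column sums are nonnegative when $\varepsilon\delta<1$.

Choose $a_1,a_2,a_3\in\mathbb R^3$ with Gram matrix $G$. Put $a_0=0$ and $a_4=\theta\sum_i(R\mathbf 1)_ia_i$, with $\theta>0$ chosen to make the five points distinct. For distinct $i,j\in\{1,2,3\}$, set
$$k_{ji}=-R_{ij},\qquad k_{j0}=\sum_lR_{lj},\qquad k_{04}=1/\theta,$$
and set all other $k_{ji}$ to zero. The positive coefficients form the connected graph with edges $3\to2\to1\to0\to4$ and $2\to0$. Under $\xi_i=a_i\cdot v$, equation (8) is
$$\dot v=\sum_{j,i}k_{ji}\,e^{a_j\cdot v}(a_i-a_j).\tag{9}$$

Choose $c\in\mathbb R^3$ so that every $a_i+c$ is positive. Take the complexes $\lfloor n(a_i+c)\rfloor$ and the rate constants $k_{ji}/n^2$. For large $n$, this network has rank three and deficiency one. Under $x=\mathbf 1+v/n$, its vector field converges to $e^{c\cdot v}$ times that of (9). Finally, add the reverse reactions with arbitrarily small rate constants. ∎

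**Lemma 8.** *For small $\delta>0$, equation (7) has a compact invariant set whose return map to a section factors onto the full two-shift and has infinitely many periodic orbits. The same holds for every field sufficiently $C^1$-close to (7) on a suitable compact set.*

*Proof.* With $u=(\zeta,\dot\zeta)$, the equation is
$$\dot u=Zu+(0,z)^T,\qquad \dot z=\ell(u)-1-bz+e^{-z/\delta},\tag{10}$$
where
$$Z=\begin{pmatrix}0&1\\-b&b\end{pmatrix},\qquad \ell(u)=b^2u_1-(1-b+b^2)u_2.$$
The eigenvalues of $Z$ are $\gamma\pm i\nu$, with $\gamma=b/2$ and $\nu=\sqrt{b-b^2/4}$.

*Step 1: the limit $\delta\to0$.* A *limit orbit* is a continuous concatenation of finitely many arcs of two kinds:

- a *slide*, on which $z=0$, $\dot u=Zu$ and $\ell(u)\le1$;
- a *flight*, on which $z>0$ and (10) holds without the exponential term.

Thus a limit orbit $X=(u,z)$ solves (10) with the exponential replaced by a function $\lambda\ge0$ satisfying $\lambda z=0$. Explicitly, $\lambda=1-\ell(u)$ on slides and $\lambda=0$ on flights.

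Let $X_\delta=(u_\delta,z_\delta)$ solve (10), and put $\lambda_\delta=e^{-z_\delta/\delta}$. Then
$$(z_\delta-z)(\lambda_\delta-\lambda)\le z_\delta(\lambda_\delta-\lambda)=\delta(\lambda-\lambda_\delta)\log\lambda_\delta\le\delta(1+\lambda^2).$$
All other terms of (10) are affine. Gronwall's inequality therefore gives
$$|X_\delta(t)-X(t)|\le C\bigl(|X_\delta(0)-X(0)|+\sqrt\delta\,\bigr),\tag{11}$$
uniformly for bounded times and bounded limit orbits. The same kind of bound holds for $|\dot u_\delta-\dot u|$.

*Step 2: a homoclinic limit orbit.* The function $\zeta=\sin t-t$ solves $\dddot\zeta+\dot\zeta+1=0$. For it,
$$z(t)=-(1-b)\sin t+b(1-\cos t)-bt.$$
At $t=-3\pi/2$, the choice of $b$ gives $z=\dot z=0$ and $\ddot z=1-b>0$. At $t=0$ we have $u=0$, $z=0$ and $\dot z=-1$. Since $\dot z$ has at most two zeros per period, $z$ first increases and then decreases on $[-3\pi/2,0]$. So this is a flight that lands transversally at the origin.

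At take-off, (10) without the exponential gives $\ell=1$ and $\dot\ell=1-b$. Continue backwards by $\dot u=Zu$, measuring time $\tau$ from take-off. Then
$$\ell=e^{\gamma\tau}(\cos\nu\tau+\kappa\sin\nu\tau),\qquad \kappa=(1-3b/2)/\nu.$$
We have $0.0744<\gamma<0.0745$, $0.378<\nu<0.379$ and $0<\kappa<2.06$. Since $\dot\ell(0)>0$ and $\gamma\kappa<\nu$, there is a local maximum with $0<\nu\tau<\pi/2$. All local maxima at negative times therefore have $\nu\tau<-3\pi/2$. At them,
$$\ell<2.3\,e^{-0.19\cdot3\pi/2}<1.$$
Hence $\ell<1$ for all $\tau<0$. The flight is thus preceded by a slide that spirals out from the origin.

*Step 3: the limiting return map.* Choose a linear identification of the $u$-plane with $\mathbb C$ in which sliding is multiplication by $e^{(\gamma+i\nu)t}$. Scale it so that the homoclinic spiral passes through $1$ and $|\ell|<1/4$ on $|u|\le2$. Fix $0<\eta<1/4$ so small that $J'=[1-2\eta,1+2\eta]$ meets each spiral at most once. Put $J=[1-\eta,1+\eta]$.

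For real $r$ near $1$, the limit orbit starting at $r$ slides, takes off, and lands at a point $\omega(r)$ near $0$. The function $\omega$ is real analytic, because $\dot\ell=\ddot z>0$ at take-off and $\dot z<0$ at landing.

We have $\omega(1)=0$. If $\omega(r)=0$, then backward uniqueness for flights and for slides puts $r$ on the homoclinic spiral, so $r=1$. By analyticity, $\omega(r)$ therefore has a continuous argument $\vartheta(r)$ that stays bounded as $r\downarrow1$.

The spiral through $\omega(r)$ meets the positive real axis at the points
$$\Pi_k(r)=|\omega(r)|\exp\bigl((2\pi k-\vartheta(r))\gamma/\nu\bigr).$$
Given $r_1>1$ close to $1$, choose $k$ with $\Pi_k(r_1)>1+\eta$. Since $\Pi_k(r)\to0$ as $r\downarrow1$, some closed subinterval of $(1,r_1)$ is mapped by $\Pi_k$ onto $J$, with its two endpoints going to the two endpoints of $J$.

Choose two disjoint such intervals $I_1,I_2\subset\operatorname{int}J$, each with its own $k$. Take them so close to $1$ that the final slide lasts more than one time unit. Limit orbits starting in $I_1\cup I_2$ make their first return to $J'\times\{0\}$ in this way. At departure and return, $u$ crosses the real axis transversally.

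*Step 4: the horseshoe.* Put $N_i=I_i\times[-\rho,\rho]$. By (11), for small $\rho$ and $\delta$ the first-return map $\mathcal P$ of (10) to $J'\times[-\rho,\rho]$ is defined and continuous on $N_1\cup N_2$. It sends the left and right edges of each $N_i$ strictly to opposite sides of $N_1\cup N_2$.

During the last time unit before the return, (11) also gives
$$|z|<\tfrac14,\qquad -2\le\ell(u)-1-bz\le-\tfrac12.$$
By (10), $|z|$ then decreases with speed at least $1/4$ whenever $|z|\ge\delta\log4$. So $|z|\le\delta\log4$ at the return. Taking $\delta\log4<\rho$, we get $\mathcal P(N_i)\subset\mathbb R\times(-\rho,\rho)$.

These conditions say that each $N_i$ covers both $N_1$ and $N_2$ in the sense of [16]. By the covering theorem proved there, every two-sided sequence in $\{1,2\}$ is the itinerary of an orbit of $\mathcal P$, and every periodic sequence is the itinerary of a periodic orbit. The transversality and covering conditions persist under small $C^1$ perturbations of the field. ∎

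Fix $\delta$ as in Lemma 8 and approximate (7) as in Lemma 7. The resulting mass-action system has a compact invariant set whose return map factors onto the full two-shift and has infinitely many periodic orbits. The return times are bounded, so the flow has positive topological entropy on this set. This proves Theorem C. ∎
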